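\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pairs of finite sets of points with a common projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of projectivity of Chasles and Sturm asks for centers from which two given sets of points have projectively equivalent projections. We solve it for general sets in projective spaces of arbitrary dimensions. When the solutions are finite in number, they are counted by rectangular standard Young tableaux with a prescribed number of descents, their Galois group is the full symmetric group, and all of them can be real. Otherwise they form an irreducible variety of the expected dimension, whose degrees are again numbers of tableaux.
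\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex. Sets of points are ordered, and projective equivalences are required to respect the order.

In 1855 Chasles \cite{Chasles} proposed the following problem: given seven points in each of two planes, find a center in each plane so that the two projections to a line are projectively equivalent. There are three solutions \cite{Hesse}, \cite{Sturm1}. This fact underlies the seven point algorithm of computer vision \cite{HZ}; see also \cite{flatland}. Sturm went on to projections of $\PP^3$ in \cite{Sturm2}, \cite{Sturm3}. Recently Ottaviani and Thomas \cite{OT} asked when two sets of points in $\PP^3$ can have the same photograph. Using invariant theory and computer algebra, they described the possible centers, and for seven points they found three pairs.

These works concern spaces of dimension at most three, and use constructions specific to each case. As far as we know, the problem has remained open in higher dimensions. We formulate it as follows. Throughout, we fix integers $a,b>c\geq 1$.

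\begin{definition}[Common projection]
Let $X\subset\PP^a$ and $Y\subset\PP^b$ be sets of $n$ points. A \emph{common projection} of $X$ and $Y$ to $\PP^c$ is a pair $(\Lambda,\Lambda')$ of linear subspaces of codimension $c+1$ in $\PP^a$ and $\PP^b$, disjoint from $X$ and $Y$ respectively, such that $\pi_\Lambda(X)$ and $\pi_{\Lambda'}(Y)$ are projectively equivalent. The \emph{variety of centers} $Z(X,Y)$ is the closure of the set of these pairs in the product of the two Grassmannians.
\end{definition}

Sets of $n$ points in $\PP^c$ have $c(n-c-2)$ moduli, so the expected dimension of $Z(X,Y)$ is
\[
\delta=(c+1)(a+b-2c)-c(n-c-2).
\]
It is useful to write this as
\[
\delta=n-1-rs,\qquad\text{where}\quad r=c+1,\quad s=n-a-b+c-1.
\]
We assume that $s\geq 1$; with fewer points a common projection always exists (Remark \ref{r. few}). For general $X$ and $Y$ there are three things to decide.
\begin{enumerate}
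\item When is there a common projection, and is $Z(X,Y)$ irreducible?
\item How many common projections are there when $\delta=0$?
\item How hard is it to find them, and how many can be real?
\end{enumerate}
Our results answer these questions for all $a,b,c$.

\begin{mainthm}[Theorems \ref{t. existence} and \ref{t. irreducible}]
General sets $X$ and $Y$ have a common projection to $\PP^c$ if and only if $\delta\geq0$. In this case $Z(X,Y)$ has dimension $\delta$, and it is irreducible if $\delta>0$.
\end{mainthm}

A \emph{descent} of a standard Young tableau is an entry $i$ such that $i+1$ lies in a lower row.

\begin{mainthm}[Theorem \ref{t. degrees}]\label{thm: B}
If $\delta=0$, then the number $N$ of common projections of general sets $X$ and $Y$ is the number of standard Young tableaux with $b$ descents on a rectangle with $r$ rows and $s$ columns. Explicitly,
\begin{equation}\label{eq: N}
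N=\sum_{i=0}^{b-c}(-1)^i\binom ni\prod_{k=1}^r\prod_{l=1}^s\frac{b-c-i+k+l-1}{k+l-1}.
\end{equation}
\end{mainthm}

For $\delta>0$, Theorem \ref{t. degrees} also counts the common projections for which one of the centers satisfies a given Schubert condition.

\begin{mainthm}[Theorems \ref{t. real} and \ref{t. Galois}]
If $\delta=0$, then the Galois group of the problem is the symmetric group $S_N$. Moreover, for all real $(X,Y)$ in some nonempty Euclidean open set, the $N$ common projections are real.
\end{mainthm}

To prove these results we use the Gelfand--MacPherson correspondence \cite{GM} to intersect a torus orbit in a Grassmannian with a Schubert variety. The class of a general orbit closure is due to Klyachko \cite{Klyachko}; see \cite{BF}, \cite{NT} for positive formulas and \cite{Lian2} for the degeneration behind them. Lian \cite{Lian1} has used such orbits to count maps from a curve to a projective space. Existence, irreducibility and the Galois group all follow from one dimension estimate, for square-zero matrices with zero diagonal (Lemma \ref{l. key}). For real solutions we rely on a theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

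\section{Common projections and torus orbits}

Put $\alpha=a+1$ and $\beta=b+1$, so that
\[
n=\alpha+\beta-r+s,\qquad \alpha,\beta>r.
\]
Let $G(k)$ be the Grassmannian of $k$-dimensional subspaces of $\CC^n$, and let $G_0(k)$ be the open set where no Pl\"ucker coordinate vanishes. Let $T$ be the group of invertible diagonal matrices modulo scalars. It acts freely on $G_0(k)$ for $0<k<n$. Orthogonal complements refer to the standard bilinear form on $\CC^n$.

Assume that $X$ spans $\PP^a$, and write coordinate vectors of its points as the columns of a matrix. The row space $A\in G(\alpha)$ is identified with the space of linear forms on $\PP^a$. Likewise $Y$ gives $B\in G(\beta)$. Thus general sets $X,Y$ correspond to a general point $(A,B)$ of
\[
\GG=G(\alpha)\times G_0(\beta).
\]
Centers $\Lambda,\Lambda'$ are given by their spaces of equations $W\subset A$ and $W'\subset B$, both of dimension $r$.

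\begin{lemma}\label{l. dictionary}
The pair $(W,W')$ is a common projection if and only if $W$ lies in no coordinate hyperplane and $W=tW'$ for some $t\in T$.
\end{lemma}

\begin{proof}
Write a basis of $W$ as the rows of an $r\times n$ matrix. Its columns are nonzero exactly when $\Lambda\cap X=\emptyset$, and then they represent the points of $\pi_\Lambda(X)$. The same applies to $W'$. The two projections are equivalent if and only if, for suitable bases, corresponding columns are proportional.
\end{proof}

This leads us to the incidence variety
\[
\cS=\{(t,A,B,W)\in T\times\GG\times G(r)\mid W\subset A\cap tB\}
\]
and its projection $p:\cS\to\GG$. Let $\cS^\circ$ be the open set where $W=A\cap tB$. We regard it as a subvariety of $T\times\GG$.

\begin{lemma}\label{l. incidence}
The variety $\cS$ is smooth and irreducible of dimension $\dim\GG+\delta$, and $\cS^\circ\neq\emptyset$. Let $X,Y$ be general.
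\begin{itemize}
\item[(i)] If $p$ is not dominant, then $Z(X,Y)$ is empty.
\item[(ii)] If $p$ is dominant, then $p^{-1}(A,B)$ has pure dimension $\delta$, and $(t,W)\mapsto(W,t^{-1}W)$ is a birational map from $p^{-1}(A,B)$ to $Z(X,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Setting $B'=tB$ identifies $\cS$ with an open subset of the product of $T$ and $\{(W,A,B')\mid W\subset A\cap B'\}$. The second factor is a bundle over $G(r)$ whose fiber is a product of Grassmannians. It has dimension
\[
r(n-r)+(\alpha-r)(n-\alpha)+(\beta-r)(n-\beta)=\dim\GG-rs.
\]
Its general point satisfies $W\in G_0(r)$, and also $W=A\cap B'$ because $\alpha+\beta-r\leq n$.

By Lemma \ref{l. dictionary}, every common projection comes from a point of $p^{-1}(A,B)$. This gives (i). If $p$ is dominant, then the open set $W\in G_0(r)$ is dense in a general fiber. Its points give common projections, and distinct points give distinct ones since $T$ acts freely on $G_0(r)$. This gives (ii).
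\end{proof}

\begin{example}[Gale duality]\label{ex. Gale}
We have
\[
\dim(A^\perp\cap t^{-1}B^\perp)=\dim(A\cap tB)+s-r.
\]
So passing to the Gale transforms of $X$ and $Y$, which are given by $A^\perp$ and $B^\perp$, exchanges $r$ and $s$. For $n=7$ it turns $(a,b,c)=(3,3,2)$ into $(2,2,1)$. Hence the three pairs of centers of \cite{OT} correspond to the three solutions of the problem of Chasles.
\end{example}

\begin{remark}[Reconstruction from two views]
Consider a nondegenerate set of $n$ points in $\PP^{a+b-c}$, together with linear projections sending it to $X$ and to $Y$. Up to projective equivalence, these data amount to an element $t\in T$ and a subspace of dimension $\alpha+\beta-r$ containing $A$ and $tB$. This forces $\dim(A\cap tB)\geq r$. If $\delta=0$ and $X,Y$ are general, then $p^{-1}(A,B)\subset\cS^\circ$, so the subspace is $A+tB$. Thus the number $N$ of Theorem \ref{thm: B} also counts the reconstructions of a scene in $\PP^{a+b-c}$ from the views $X$ and $Y$.
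\end{remark}

\section{On the existence of common projections}

Let $\FF$ be the variety of pairs $(W,U)\in G(r)\times G(s)$ with $W\subset U^\perp$. It is a flag variety for $GL_n$. For such a pair we identify $W\otimes U$ with the space of $n\times n$ matrices whose image lies in $W$ and whose kernel contains $U^\perp$. These matrices have square zero, hence trace zero. So taking the diagonal gives a linear map
\[
\diag: W\otimes U\longrightarrow \CC^n_0=\Big\{v\in\CC^n \ \Big|\ \sum v_j=0\Big\}.
\]
It sends $w\otimes u$ to the coordinatewise product of $w$ and $u$. Let $\Delta\subset\FF$ be the locus where it is not injective.

We define
\[
\varphi:\cS^\circ\to\FF,\qquad \varphi(t,A,B)=(A\cap tB,\ (A+tB)^\perp).
\]
The pairs $(A,B')$ with $\dim(A\cap B')=r$ form a single $GL_n$-orbit, which maps equivariantly to $\FF$. Therefore $\varphi$ is smooth.

The cotangent space of a Grassmannian at $V$ is the space of matrices $M$ with $\operatorname{im}M\subset V\subset\ker M$. The value of $M$ on the tangent vector induced by $\xi\in\mathfrak{gl}_n$ is $\tr(\xi M)$. The cotangent spaces of $T$ are identified with $\CC^n_0$ by translation.

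\begin{lemma}\label{l. conormal}
Let $(W,U)=\varphi(t,A,B)$. The conormal space of $\cS^\circ$ in $T\times\GG$ at $(t,A,B)$ is
\[
\{(\diag M,\ -M,\ t^{-1}Mt)\mid M\in W\otimes U\}.
\]
In particular, $p$ is smooth at this point if and only if $(W,U)\notin\Delta$.
\end{lemma}

\begin{proof}
Move $A$ by $\xi_1\in\mathfrak{gl}_n$ and $B'=tB$ by $\xi_2\in\mathfrak{gl}_n$. The condition $\dim(A\cap B')=r$ is preserved to first order if and only if $(\xi_2-\xi_1)W\subset A+B'$. Equivalently, $\tr((\xi_2-\xi_1)M)=0$ for all $M\in W\otimes U$. If $t$ moves by a diagonal matrix $\mu$ and $B$ moves by $\xi$, then $\xi_2=\mu+t\xi t^{-1}$. This proves the formula. Finally, $dp$ is surjective exactly when no nonzero conormal vector has first component zero.
\end{proof}

To an $n\times n$ matrix $M$ we attach the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined if $M_{ij}\neq0$ or $M_{ji}\neq0$. We call $M$ \emph{connected} if this graph is connected. A diagonal matrix which commutes with a connected matrix is scalar.

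\begin{lemma}\label{l. key}
Assume $\delta\geq0$.
\begin{itemize}
\item[(i)] The locus $\Delta$ has codimension at least $\delta+1$ in $\FF$.
\item[(ii)] Let $\delta=0$, and let $(W,U)$ be a general point of a component of $\Delta$ of codimension one. Then the kernel of $\diag$ on $W\otimes U$ is spanned by one connected matrix, and the determinant of $\diag$ vanishes to order one at $(W,U)$.
\end{itemize}
\end{lemma}

\begin{proof}
The square-zero $m\times m$ matrices of rank $\rho$ form a conjugacy class $\mathcal N_\rho(m)$ of dimension $2\rho(m-\rho)$. Its tangent vectors at $M$ are the commutators $[\xi,M]$, and
\begin{equation}\label{eq: trace}
\tr(\mu[\xi,M])=\tr(\xi[M,\mu]).
\end{equation}
Hence a diagonal matrix $\mu$ annihilates the diagonals of all tangent vectors only if it commutes with $M$. It follows that $\diag:\mathcal N_\rho(m)\to\CC^m_0$ is smooth at every connected matrix. So the connected matrices with zero diagonal form a subset of $\mathcal N_\rho(m)$ which is empty or of codimension $m-1$.

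Now let $\rho\geq1$, and consider the matrices in $\mathcal N_\rho(n)$ with zero diagonal whose graph has $k$ components. After reordering the coordinates they are block diagonal, with connected blocks of sizes $m_i$ and ranks $\rho_i$. There are finitely many such patterns. For each of them, the codimension in $\mathcal N_\rho(n)$ is at least
\[
2\rho(n-\rho)-\sum_i2\rho_i(m_i-\rho_i)+\sum_i(m_i-1)
=2\sum_{i\neq j}\rho_i(m_j-\rho_j)+n-k.
\]
Some $\rho_i$ is positive, and all $m_j-\rho_j$ are positive. So this number is at least $2(k-1)+n-k=(n-1)+(k-1)$.

The triples $(W,U,M)$ with $M\in W\otimes U$ of rank $\rho$ form a variety of dimension at most $\dim\FF+rs$. It maps equivariantly to $\mathcal N_\rho(n)$, so all fibers of this map are isomorphic. Therefore the triples for which $M\neq0$ has zero diagonal and a graph with $k$ components form a set of dimension at most
\[
\dim\FF+rs-(n-1)-(k-1)=\dim\FF-\delta-(k-1).
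\]
Since $M$ can be rescaled, the image of this set in $\FF$ has codimension at least $\delta+k$. This proves (i). The same estimate shows that, off a subset of codimension two, the kernel of $\diag$ has dimension at most one and its nonzero elements are connected.

In the situation of (ii), let $M$ span the kernel. Let $\mu$ be a nonscalar diagonal matrix annihilating the image of $\diag$, which is a hyperplane of $\CC^n_0$. Moving $(W,U)$ by $\xi$ moves $W\otimes U$ by conjugation. So the derivative of the determinant in the direction $\xi$ is $\tr(\mu[\xi,M])$, up to a nonzero constant. Since $[M,\mu]\neq0$, by \eqref{eq: trace} this derivative is nonzero for some $\xi$.
\end{proof}

\begin{theorem}\label{t. existence}
For general $X$ and $Y$, the variety $Z(X,Y)$ is empty if $\delta<0$, and it is nonempty of pure dimension $\delta$ if $\delta\geq0$.
\end{theorem}

\begin{proof}
If $\delta<0$ then $\dim\cS<\dim\GG$. If $\delta\geq0$ then $\Delta\neq\FF$ by Lemma \ref{l. key}. As $\varphi$ is dominant, Lemma \ref{l. conormal} shows that $p$ is smooth at some point, hence dominant. In both cases we conclude by Lemma \ref{l. incidence}.
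\end{proof}

\begin{remark}\label{r. few}
For $s=1$ we have $\delta=a+b-2c>0$. General sets with $s\leq0$ can be enlarged to general sets with $s=1$, so they too have a common projection.
\end{remark}

\section{The number of common projections}

For a complete flag $F_\bullet$ in $\CC^n$ and a partition $\lambda$, let
\[
\Omega_\lambda(F_\bullet)=\{B'\in G(\beta)\mid \dim(B'\cap F_{n-\beta+i-\lambda_i})\geq i\ \text{ for all } i\},
\]
and let $\sigma_\lambda$ be its class. We use the same convention on other Grassmannians. For the rectangle $\lambda=(s^r)$, the condition is $\dim(B'\cap F_\alpha)\geq r$. We write $f^\lambda_b$ for the number of standard Young tableaux of shape $\lambda$ with $b$ descents.

For $B\in G_0(\beta)$ let $O_B$ be the closure of the orbit $TB$. It is the toric variety of the hypersimplex
\[
\Big\{x\in[0,1]^n\ \Big|\ \sum x_j=\beta\Big\},
\]
and its class does not depend on $B$. Its degree is the normalized volume of the hypersimplex, which is the number of permutations of $n-1$ letters with $b$ descents \cite{Stanley1}.

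Let $D=\{d_1<\dots<d_b\}\subset\{2,\dots,n-1\}$, and put $d_0=1$, $d_{b+1}=n$. Let $R_D$ be the set of all $B'\in G(\beta)$ such that, for $0\leq i\leq b$,
\[
\dim(B'\cap\langle e_1,\dots,e_{d_{i+1}}\rangle)\geq i+1,\qquad
\dim(B'\cap\langle e_{d_i},\dots,e_n\rangle)\geq\beta-i.
\]
This is a Richardson variety, irreducible of dimension $n-1$. Its skew shape is the ribbon with rows of lengths $d_{i+1}-d_i$. By the Littlewood--Richardson rule, $[R_D]\cdot\sigma_\lambda$ is the coefficient of the Schur function $s_\lambda$ in the Schur function of this ribbon. By \cite{Gessel}, it is therefore the number of standard tableaux of shape $\lambda$ with descent set $\{d_1-1,\dots,d_b-1\}$. The degree of $R_D$ is the number of standard fillings of the ribbon, that is, the number of permutations with this descent set.

The next statement is known in various forms; see \cite{Klyachko}, \cite{BF}, \cite{NT}, \cite{Lian2}. We include a proof because we will need an explicit real degeneration.

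\begin{proposition}\label{p. degeneration}
Let $B_q$ be the row space of the matrix $(q^{ij})$, where $0\leq i\leq b$ and $1\leq j\leq n$. As $q\to\infty$, the cycle $O_{B_q}$ tends to $\sum_DR_D$. Consequently $[O_B]\cdot\sigma_\lambda=f^\lambda_b$ for all $B\in G_0(\beta)$ and $|\lambda|=n-1$.
\end{proposition}

\begin{proof}
For $|q|>1$ we have $B_q\in G_0(\beta)$, by the Vandermonde determinant. The limit cycle is $T$-invariant. Fix $D$, and put $u_i=d_1+\dots+d_i$ (so $u_0=0$) and $v_j=\max_i(ij-u_i)$. When $i-1$ is replaced by $i$, the quantity to be maximized changes by $j-d_i$. So the maximum is attained at $i$ exactly when $d_i\leq j\leq d_{i+1}$.

Hence the matrix $(q^{ij-u_i-v_j})$, whose row space lies in $TB_q$, tends to the matrix whose rows are the indicator vectors of the intervals $[d_i,d_{i+1}]$. The row space $B_D$ of the latter lies in $R_D$. An element of $T$ fixing $B_D$ preserves the line of vectors of $B_D$ supported on $[d_i,d_{i+1}]$. It is therefore constant on each of these overlapping intervals, so it is trivial. Thus $TB_D$ is dense in $R_D$, and $R_D$ is a component of the limit. The degrees of the $R_D$ add up to the degree of $O_{B_q}$, so there are no other components and all multiplicities are one.
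\end{proof}

\begin{theorem}\label{t. degrees}
Let $\delta\geq0$, and let $X,Y$ be general. Let $\kappa=(\kappa_1,\dots,\kappa_r)$ be a partition of $\delta$ with $\kappa_1\leq a-c$. Let $\Sigma$ be a general Schubert variety of class $\sigma_\kappa$ in the Grassmannian of $r$-dimensional subspaces of $A$. Then the number of points $(W,W')\in Z(X,Y)$ with $W\in\Sigma$ is
\[
f_b^\lambda,\qquad\text{where}\quad\lambda=(s+\kappa_1,\dots,s+\kappa_r).
\]
In particular, if $\delta=0$ then there are $N=f_b^{(s^r)}$ common projections, and \eqref{eq: N} holds.
\end{theorem}

\begin{proof}
We may take a general flag $F_\bullet$ in $\CC^n$, put $A=F_\alpha$, and define $\Sigma$ by
\[
\dim(W\cap F_{a-c+i-\kappa_i})\geq i,\qquad 1\leq i\leq r.
\]
Apply Kleiman's theorem \cite{Kleiman} to the action of $GL(A)$. It shows that the preimages of $\Sigma$ in $Z(X,Y)$ and in $p^{-1}(A,B)$ are finite, and that they avoid any given subsets of dimension less than $\delta$. By Lemma \ref{l. incidence} it is thus enough to count the points $(t,W)\in p^{-1}(A,B)$ with $W\in\Sigma$, and all of these satisfy $W=A\cap tB$.

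Since $n-\beta-s=a-c$, each such point has $tB\in\Omega_\lambda(F_\bullet)$. Conversely, if $tB\in\Omega_\lambda(F_\bullet)$, then we can choose independent vectors $w_i\in tB\cap F_{a-c+i-\kappa_i}$, and they span a subspace $W\subset A\cap tB$ belonging to $\Sigma$. As $T$ acts freely on $G_0(\beta)$, we are counting the points of $TB\cap\Omega_\lambda(F_\bullet)$.

Now $|\lambda|=rs+\delta=n-1$. By Kleiman's theorem for $GL_n$, the intersection $O_B\cap\Omega_\lambda(F_\bullet)$ is transverse and contained in $TB$. By Proposition \ref{p. degeneration} it has $f^\lambda_b$ points.

For the last assertion we use the identity
\[
\sum_{d}f^\lambda_d\,z^{d+1}=(1-z)^n\sum_{m\geq0}s_\lambda(1^m)z^m,
\]
see \cite[Section 7.19]{Stanley2}. For $\lambda=(s^r)$, the number $s_\lambda(1^m)$ is zero if $m<r$. For $m\geq r$ it equals $\prod_{k,l}\frac{m-r+k+l-1}{k+l-1}$, by the hook content formula. Comparing coefficients of $z^{b+1}$ gives \eqref{eq: N}.
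\end{proof}

\begin{example}[Six points]
For $(a,b,c)=(2,2,1)$ and $n=6$ we have $\delta=1$. The shape $(3,2)$ has three standard tableaux with two descents, so we recover Sturm's cubic curve of centers. For $(a,b,c)=(3,3,2)$ and $n=6$ we have $\delta=2$. The shape $(2,2,1)$ has two standard tableaux with three descents, so the centers $\Lambda$ form a cycle of degree two in $\PP^3$; compare \cite{OT}.
\end{example}

\begin{example}[Projections to a line]
For $c=1$, the finite case is $n=2a+2b-1$. Standard tableaux with two rows of equal length are Dyck paths, and their descents are the peaks. Hence $N$ is the Narayana number
\[
N=\frac1{a+b-1}\binom{a+b-1}{a}\binom{a+b-1}{b}.
\]
For arbitrary $c$, a finite case occurs exactly when $c$ divides $a+b$, and then $a+b=c(s+1)$ and $n=rs+1$. Table \ref{tab} lists some values.
\end{example}

\begin{table}[h]
\[
\begin{array}{c|ccccc|ccccc|cc}
c&1&1&1&1&1&2&2&2&2&2&3&3\\
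a&2&2&3&3&4&3&3&4&4&5&4&6\\
b&2&3&3&4&4&3&5&4&6&5&5&6\\ \hline
n&7&9&11&13&15&7&10&10&13&13&9&13\\
N&3&6&20&50&175&3&10&20&113&190&6&190
\end{array}
\]
\caption{Numbers of common projections to $\PP^c$.}\label{tab}
\end{table}

To obtain real solutions we need the following fact.

\begin{theorem}[\cite{EH}, \cite{MTV}]\label{t. MTV}
Consider Schubert varieties in $G(\beta)$ defined by the osculating flags of the curve $z\mapsto(1,z,\dots,z^{n-1})$ at distinct points of $\mathbb R\cup\{\infty\}$. If their codimensions add up to more than $\dim G(\beta)$, then their intersection is empty. If they add up to $\dim G(\beta)$, then the intersection is transverse and all its points are real.
\end{theorem}

\begin{theorem}\label{t. real}
Let $\delta=0$, and let $q$ be a sufficiently large real number. If $X$ and $Y$ are general real sets sufficiently close to
\[
\{(1:j:\dots:j^a)\}_{1\leq j\leq n}\qquad\text{and}\qquad\{(1:q^j:\dots:q^{bj})\}_{1\leq j\leq n},
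\]
then all their $N$ common projections are real.
\end{theorem}

\begin{proof}
The second set gives $B_q$. The first gives the $\alpha$-dimensional osculating space $A_1$ at $z=1$. Write $\Omega(A)=\{B'\mid\dim(A\cap B')\geq r\}$; it has codimension $n-1$ in $G(\beta)$.

The flags defining $R_D$ are the osculating flags at $0$ and $\infty$. By Theorem \ref{t. MTV}, the set $R_D\cap\Omega(A_1)$ consists of $[R_D]\cdot\sigma_{(s^r)}$ distinct real points. For $D\neq D'$, the set $R_D\cap R_{D'}$ is the intersection of two Schubert varieties for the same two flags, with larger total codimension. So it misses $\Omega(A_1)$. Thus $L=\Omega(A_1)\cap\bigcup_DR_D$ consists of $N$ distinct real points.

The total space of the degeneration in Proposition \ref{p. degeneration} has dimension $n$. Hence every component of its intersection with the constant family $\Omega(A_1)$ has dimension at least one. Since the fiber $L$ over $q=\infty$ is finite, for large $q$ the set $O_{B_q}\cap\Omega(A_1)$ is finite and has a point near each point of $L$. The same argument then applies to $O_B\cap\Omega(A)$ for $(A,B)$ near $(A_1,B_q)$. This intersection has at most $N$ points, so there is exactly one near each point of $L$.

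If $A$ and $B$ are real, then each of these points is fixed by complex conjugation. If they are also general, the points have the form $tB$, and $t$ is real because $T$ acts freely. So $W=A\cap tB$ and $W'=t^{-1}W$ are real.
\end{proof}

\section{Irreducibility and monodromy}

In this section we assume $\delta\geq0$. We make $p$ proper and find all divisors along which it fails to be smooth.

Let $P\supset T$ be the normal projective toric variety of the hypersimplex. The Pl\"ucker coordinate of $tB$ with index set $I$ is that of $B$ multiplied by $\prod_{j\in I}t_j$. So $(t,B)\mapsto tB$ extends to a morphism $P\times G_0(\beta)\to G(\beta)$. Since $2\leq\beta\leq n-2$, the facets of the hypersimplex are $x_j=0$ and $x_j=1$. Accordingly, off a subset of codimension two, $P$ is obtained from $T$ by allowing one coordinate $t_j$ to be $0$ or $\infty$. Put
\[
\cZ=\{(t,A,B)\in P\times\GG\mid\dim(A\cap tB)\geq r\}.
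\]
This is a locally trivial bundle over $P\times G_0(\beta)$ whose fiber is a Schubert variety. So $\cZ$ is normal and irreducible, and so is its part $\cZ_B$ over any fixed $B$. It contains $\cS^\circ$ as an open subset. We again write $p:\cZ\to\GG$ for the projection, which is now proper and surjective.

\begin{lemma}\label{l. boundary}
The map $p$ is smooth at the general point of every prime divisor of $\cZ$ which does not meet $\cS^\circ$.
\end{lemma}

\begin{proof}
The locus $\dim(A\cap tB)>r$ has codimension $r+s+1$ in $\cZ$. So we only have to treat the divisors $t_j=0$ and $t_j=\infty$. The duality of Example \ref{ex. Gale} exchanges these two kinds of divisors. It preserves the inequalities $r,s\geq1$ and $\alpha,\beta>r$ and $\delta\geq0$, which are all that we use below. Hence it is enough to treat $t_n=0$.

Let $t$ be the diagonal matrix with entries $(1,\dots,1,0)$. Suppose that $e_n\notin B$ and $\dim(A\cap tB)=r$. Let $W'$ be the kernel of $t:B\to\CC^n/A$, and let $U=(A+tB)^\perp$. Near $(t,A,B)$, the condition that this kernel has dimension at least $r$ is given by $rs$ equations. Their derivative, as $t$ moves to $t+\varepsilon\mu$, is the bilinear form $(w,u)\mapsto u\cdot\mu w$ on $W'\times U$. So the projection to the space of pairs $(A,B)$ is smooth at this point provided that
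\begin{equation}\label{eq: product}
\text{the coordinatewise product } W'\otimes U\to\CC^n\text{ is injective.}
\end{equation}
The pairs $(A,B)\in G(\alpha)\times G(\beta)$ with $e_n\notin B$ and $\dim(A\cap tB)=r$ form an irreducible variety, in which those with $B\in G_0(\beta)$ are dense. It thus suffices to find one such pair satisfying \eqref{eq: product}.

Identify $\CC^{n-1}$ with the functions on the $(n-1)$-st roots of unity, and put
\[
\overline W=\langle z,z^2,\dots,z^r\rangle,\qquad
\overline U=\langle 1,z^r,\dots,z^{r(s-2)},z^{e}\rangle .
\]
Here $e=r(s-1)$ if $\delta>0$ (so $\overline U=\langle1\rangle$ when $s=1$), and $e=r(s-1)-1$ if $\delta=0$. In the latter case $rs=n-1>r+s$, so $r,s\geq2$ and $\dim\overline U=s$. The products of the listed functions are $z,\dots,z^{rs}$ in the first case and $z,\dots,z^{rs-1}$ in the second. All these exponents lie between $1$ and $n-2$. Hence $\overline W\perp\overline U$, and the product map on $\overline W\otimes\overline U$ has a kernel of dimension at most one.

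Let $W',U\subset\CC^n$ be the graphs of general linear forms on $\overline W$ and $\overline U$. The tensor product of these forms does not vanish on a given nonzero tensor, so \eqref{eq: product} holds. The orthogonal complement of $\overline U$ in $\CC^{n-1}$ has dimension $n-1-s\geq\beta$. Choose a $\beta$-dimensional subspace of it containing $\overline W$, and lift this subspace to a graph $B\supset W'$. Then $tB\subset U^\perp$, and $\dim U^\perp=\alpha+\beta-r$. So there is an $A$ with $A\cap tB=tW'$ and $A+tB=U^\perp$, as required.
\end{proof}

\begin{theorem}\label{t. irreducible}
If $\delta>0$, then $Z(X,Y)$ is irreducible for general $X$ and $Y$.
\end{theorem}

\begin{proof}
By Lemmas \ref{l. conormal}, \ref{l. key} and \ref{l. boundary}, the map $p:\cZ\to\GG$ is smooth off a subset of codimension two. Let $\cZ\to\GG'\to\GG$ be its Stein factorization; here $\GG'$ is normal. Every prime divisor of $\GG'$ is dominated by a prime divisor of $\cZ$, so $\GG'\to\GG$ is unramified in codimension one. By purity of the branch locus it is \'etale.

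Since $G(\alpha)$ is simply connected, the restriction of this cover to $G(\alpha)\times\{B\}$ is trivial. It is also connected, being the image of $\cZ_B$. So $\GG'=\GG$. The general fiber of $p$ is therefore connected and normal, hence irreducible. Its intersection with $\cS^\circ$ is birational to $Z(X,Y)$ by Lemma \ref{l. incidence}.
\end{proof}

For $\delta=0$, the Galois group of the problem is the monodromy group of the generically finite map $p$; see \cite{Harris}.

\begin{theorem}\label{t. Galois}
If $\delta=0$, then the Galois group is $S_N$. In particular, if $N\geq5$ then the centers cannot be expressed by radicals in the coordinates of the points.
\end{theorem}

\begin{proof}
Let $E\subset\GG$ be a prime divisor over which $p$ is ramified. We first show that the local monodromy around $E$ is a transposition.

Let $(A,B)$ be a general point of $E$. Since $\cZ$ is irreducible of the same dimension as $\GG$, the fiber over $(A,B)$ is finite, and it consists of general points of prime divisors dominating $E$. Let $(t,A,B)$ be a ramified point of this fiber. By Lemma \ref{l. boundary} it lies in $\cS^\circ$. By Lemma \ref{l. conormal}, the Jacobian determinant of $p$ on $\cS^\circ$ is, up to a unit, the pullback of the determinant of $\diag$ under $\varphi$. As $\varphi$ is smooth, Lemma \ref{l. key}(ii) applies at $\varphi(t,A,B)$. It shows that the ramification index is two, and that the kernel of $\diag$ is spanned by a connected matrix $M$.

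The image of $dp$ at this point contains the tangent space of $E$. By Lemma \ref{l. conormal} it is annihilated by $(-M,t^{-1}Mt)$, so this covector spans the conormal line of $E$. Suppose that $(t',A,B)$ is also ramified, with matrix $M'$. After rescaling $M'$ we get
\[
M'=M,\qquad t'^{-1}Mt'=t^{-1}Mt.
\]
Then $t't^{-1}$ commutes with the connected matrix $M$, so $t'=t$ in $T$. Thus the fiber has exactly one ramified point, and the local monodromy is a transposition.

Let $H$ be the monodromy group, and let $H_0$ be the normal subgroup generated by all local monodromies around divisors of $\GG$. By purity, the Galois cover with group $H/H_0$ extends to an \'etale cover of $\GG$, and this cover is trivial over each $G(\alpha)\times\{B\}$. Hence, for general $B$, the monodromy group of $\cZ_B\to G(\alpha)$ is contained in $H_0$. It is transitive because $\cZ_B$ is irreducible. So $H_0$ is a transitive group generated by transpositions, and therefore $H_0=S_N$.
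\end{proof}

Our method depends on the fact that the relative position of two subspaces is a Schubert condition. This is no longer so for three subspaces, and we do not know the answer to the following.

\begin{question}
Suppose that three or more general sets of $n$ points have finitely many common projections to $\PP^c$. Is there a combinatorial formula for their number?
\end{question}

\end{document}
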